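\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Nearly tight bounds on Hardy's non-locality from information causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that information causality, in its original form, limits the success probability of Hardy's argument to less than $0.19$ and that of Cabello's argument to less than $0.194$. The previous bound for both was $(\sqrt2-1)/2\approx0.2071$, the value which corresponds to Tsirelson's bound; a generalized form of the principle gave $0.2062$ for Hardy's argument. The new bounds follow from linear Bell-type inequalities, which we derive from a protocol that uses many copies of a no-signaling box. We then show that little room for improvement remains: there is a Hardy box with success probability $8/43>0.186$ which respects information causality in every protocol. Hence, for both arguments, the largest success probability allowed by the principle is $0.19$ to two decimal places.
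\end{abstract}

\maketitle

\section{Introduction}

Quantum correlations cannot be explained by local hidden variables. This can be shown by the violation of a Bell inequality \cite{bell,chsh}, or by Hardy's argument \cite{hardy} and its generalization due to Cabello \cite{cabello}. In each case quantum mechanics falls short of what the no-signaling principle permits \cite{pr}. The Bell operator is limited by Tsirelson's bound $2\sqrt2$ \cite{tsirelson}, and the success probabilities of Hardy's and Cabello's arguments are limited by about $0.0902$ and $0.1078$ \cite{rabelo,rai}, while no-signaling allows $4$ and $1/2$. In 2009 Paw{\l}owski \emph{et al.} \cite{ic} derived Tsirelson's bound from the principle of information causality (IC). It is natural to ask how much Hardy's non-locality the same principle allows.

Ahanj \emph{et al.} \cite{ahanj} obtained the upper bound $(\sqrt2-1)/2\approx0.2071$ for both arguments. Xiang \cite{xiang} showed that this number is Tsirelson's bound rewritten through a linear relation between the success probability and the Bell operator (see also \cite{cereceda}). He also argued that it can be reached, but the quadratic condition he checked is only necessary for IC. Later, Das \emph{et al.} found the bounds $0.2062$ from macroscopic locality \cite{das1} and $0.177$ from local orthogonality \cite{das2} for Hardy's argument. IC itself was extended to noisy channels \cite{miklin} and to correlated data \cite{jain}. Recently Gachechiladze and Miklin \cite{gm} proved that this generalized IC is strictly stronger than macroscopic locality in the simplest Bell scenario, so that it implies the bound $0.2062$. Pompili and Budroni \cite{pb} studied its single-copy protocols systematically. In the other direction, Pompili and Weilenmann \cite{pw} found a post-quantum box with three inputs per party which respects IC in all protocols. To our knowledge, these works leave the IC value of Hardy's success probability anywhere between $0.0902$ and $0.2071$.

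In the present paper we reduce this interval to a width of $0.004$. Let $q_{\rm IC}$ and $w_{\rm IC}$ be the suprema of the success probabilities of Hardy's and Cabello's arguments over all boxes that respect IC. We prove that
\begin{equation}
\frac{8}{43}\le q_{\rm IC}<0.19,\qquad
\frac{8}{43}\le w_{\rm IC}<0.194,
\label{main}
\end{equation}
where $8/43=0.18604\ldots$. We first derive a family of Bell-type inequalities from the original form of IC. Then we obtain the upper bounds from two members of this family. Finally, we give a sufficient condition for IC and use it to prove the lower bound. Both sides of Eq.~(\ref{main}) also hold for generalized IC.

\section{Hardy's non-locality and information causality}

In this section we fix the notation and state the principle.

{\it No-signaling boxes.}~A box is a no-signaling distribution $p_{ab|XY}$, with inputs $X,Y\in\{0,1\}$ and outcomes $a,b\in\{0,1\}$ for Alice and Bob. Let $p_{a|X}$ be Alice's marginal. After she obtains $a$ with input $X$, Bob's half is described by the point $\omega_{a|X}=(u_{a|X},v_{a|X})\in[0,1]^2$, where
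\begin{equation}
u_{a|X}=\frac{p_{a1|X0}}{p_{a|X}},\qquad
v_{a|X}=\frac{p_{a1|X1}}{p_{a|X}}
\end{equation}
are his probabilities of the outcome $1$ for $Y=0$ and $Y=1$. If $p_{a|X}=0$ the point may be chosen arbitrarily. By no-signaling, the average $(\bar u,\bar v)=\sum_a p_{a|X}\,\omega_{a|X}$ does not depend on $X$. All our conditions will be expressed through the two functions
\begin{equation}
Z_X(\lambda,\mu)=\sum_a p_{a|X}\,\lambda^{u_{a|X}}\mu^{v_{a|X}},
\qquad \lambda,\mu>0 .
\label{Z}
\end{equation}

{\it Hardy's non-locality.}~With a suitable labeling of the outcomes, the two arguments concern boxes with
\begin{equation}
\begin{aligned}
p_{11|00}&=q_1, & p_{10|10}&=0,\\
p_{01|01}&=0, & p_{11|11}&=q_2 .
\end{aligned}
\label{hardy}
\end{equation}
In a local model the two zeros force $q_2\le q_1$. Hardy's argument is the case $q_1=0$, with success probability $q_2$. Cabello's argument allows $q_1\ge0$, with success probability $w=q_2-q_1$.

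Let $\alpha_A,\alpha_B$ be the probabilities that Alice and Bob obtain $1$ with input $0$, and let $\beta_A,\beta_B$ be those with input $1$. Then $\bar u=\alpha_B$, $\bar v=\beta_B$, and
\begin{equation}
\begin{aligned}
p_{01|00}&=\alpha_B-q_1, & p_{11|01}&=\beta_B,\\
p_{11|10}&=\beta_A, & p_{01|10}&=\alpha_B-\beta_A,\\
p_{01|11}&=\beta_B-q_2 . &&
\end{aligned}
\label{entries}
\end{equation}
With $\langle XY\rangle=\sum_{a,b}(-1)^{a+b}p_{ab|XY}$, the relation of Refs.~\cite{cereceda,xiang} reads
\begin{equation}
\mathcal B\equiv-\langle00\rangle+\langle01\rangle+\langle10\rangle+\langle11\rangle=2+4w .
\label{bell}
\end{equation}

{\it Information causality.}~The sender holds independent uniform bits $z_1,\dots,z_L$ and sends a classical message of $m$ bits. The receiver is given an index $k$ and outputs a guess $g_k$ of $z_k$. They may use shared randomness and any finite number of independent copies of the box, and each may choose the order and the inputs adaptively. IC \cite{ic} requires
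\begin{equation}
\sum_{k=1}^{L} I(z_k:g_k)\le m\ \text{bits}.
\label{IC}
\end{equation}
A box respects IC if Eq.~(\ref{IC}) holds in every such protocol, whichever party is the sender.

Below we describe protocols with Alice as the sender, and we measure information in nats unless bits are specified. Conditioned on all of Alice's inputs and outcomes, Bob's halves respond independently, each according to its point $\omega_{a|X}$.

\section{Information causality and Bell inequalities}

We now derive necessary conditions for IC. We obtain an entropic inequality, convert it into an inequality for the functions $Z_X$, and then linearize it.

{\it An entropic inequality.}~Let $T=(T_1,\dots,T_d)$ be a random vector with finitely many values. Attach to each value $t$ an input $X_t$ and a distribution $r_t(a)$ which vanishes whenever $p_{a|X_t}$ does. Given $T=t$, let $B_0$ and $B_1$ be bits with means $\sum_a r_t(a)u_{a|X_t}$ and $\sum_a r_t(a)v_{a|X_t}$. Their joint distribution will play no role. Fix inputs $Y_1,\dots,Y_d$ for Bob and put
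\begin{equation}
I_j=I(T_j:B_{Y_j}|T_{<j}),\qquad
C=\mathbb E\,D(r_T\|p_{\cdot|X_T}),
\end{equation}
where $D$ is the relative entropy. We show that IC implies
\begin{equation}
\sum_{j=1}^d I_j\le C .
\label{entropic}
\end{equation}

The proof uses superposition coding \cite{cover} and rejection sampling \cite{harsha}. The left side has the conditional form familiar from generalized IC \cite{jain}, but Eq.~(\ref{IC}) gives Bob no access to earlier data. We therefore let him decode the earlier data from most of the boxes, keeping a small fraction unmeasured for the later data. Fix $\epsilon>0$ and an integer $K\ge2$. All limits refer to $n\to\infty$.

(i) \emph{Data.} An array consists of $N=nK^d$ boxes, with addresses $(i_1,\dots,i_d,i)\in\{1,\dots,K\}^d\times\{1,\dots,n\}$. For $1\le j\le d$ and a word $\tau=(i_1,\dots,i_{j-1})$, block $\tau$ is the set of addresses beginning with $\tau$. For each such $\tau$ Alice holds a string $z_\tau$ of
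\[
\left\lfloor \frac{n_j(I_j-\epsilon)_+}{\ln2}\right\rfloor\ \text{bits},
\qquad n_j=(K-1)K^{d-j}n,
\]
where $x_+=\max(x,0)$. Her total number of bits is
\begin{equation}
L=\frac{N}{\ln2}\Big(1-\frac1K\Big)\sum_j(I_j-\epsilon)_+-O(1).
\label{L}
\end{equation}

(ii) \emph{Encoding.} The shared randomness contains an independent sample from $P(T_j|T_{<j}=t_{<j})$ for every word $\tau$ of length $j-1$, every possible value of $z_\tau$, every address in block $\tau$, and every $t_{<j}$. Alice gives each address a label $t=(t_1,\dots,t_d)$. She reads $t_1,t_2,\dots$ in turn from these tables, using the actual values of her strings. For every value of the data, the $N$ labels are independent copies of $T$.

(iii) \emph{Message.} The parties share $2^m$ arrays, where $m=\lceil N(C+2\epsilon)/\ln2\rceil$. In every array Alice uses the input $X_t$ at an address with label $t$. She accepts the array with probability
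\[
\min\{1,e^{-N(C+\epsilon)}\Lambda\},\qquad
\Lambda=\prod\frac{r_t(a)}{p_{a|X_t}},
\]
where the product runs over its boxes. She sends the number of the first accepted array, or an arbitrary number if there is none.

Given the labels, let $\delta$ be the probability of $\Lambda>e^{N(C+\epsilon)}$ when the outcomes have the product distribution $\prod r_t$. The law of large numbers gives $\mathbb E\,\delta\to0$. Each array is accepted with probability between $(1-\delta)e^{-N(C+\epsilon)}$ and $e^{-N(C+\epsilon)}$. Hence all arrays are rejected with probability at most $\exp[-(1-\delta)e^{N\epsilon}]$. The distribution of the outcomes in an accepted array is at least $\prod r_t$ on the set $\Lambda\le e^{N(C+\epsilon)}$, so it is within $\delta$ of $\prod r_t$ in total variation. Up to an error probability $o(1)$, we may therefore assume that Alice's outcomes in the selected array are independent with distributions $r_t$.

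(iv) \emph{Decoding.} Suppose Bob is asked for a bit of $z_\tau$, where $\tau$ has length $j_0-1$. He extends $\tau$ to a word $(i_1,\dots,i_d)$ and uses only the selected array. For $j=1,\dots,j_0$ he gives the input $Y_j$ to the $n_j$ boxes whose addresses begin with $(i_1,\dots,i_{j-1})$ but not with $(i_1,\dots,i_j)$. These sets are disjoint, so no box is measured twice.

He decodes the strings attached to the prefixes of $\tau$ in order of increasing length. If the first $j-1$ strings are correct, he knows $t_{<j}$ on the $j$th set. Each candidate for the next string then determines the symbols $t_j$ on that set. He selects the unique candidate for which
\[
\sum\ln\frac{P(B_{Y_j}=b\,|\,t_{<j},t_j)}{P(B_{Y_j}=b\,|\,t_{<j})}
> n_j\Big(I_j-\frac\epsilon2\Big),
\]
where the sum runs over the set and $b$ denotes his outcomes. An empty string needs no decoding.

The true candidate passes with probability $1-o(1)$, by the law of large numbers. The symbols of a false candidate are independent of the outcomes given $t_{<j}$. By Markov's inequality it passes with probability at most $e^{-n_j(I_j-\epsilon/2)}$. There are at most $e^{n_j(I_j-\epsilon)}$ candidates, so a union bound over the candidates and over $j$ shows that Bob errs with probability $o(1)$, uniformly in the requested bit.

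By Fano's inequality, every term of Eq.~(\ref{IC}) is $1-o(1)$ bits. Equations~(\ref{IC}) and (\ref{L}) then give $(1-1/K)\sum_j(I_j-\epsilon)\le C+2\epsilon$. Letting $\epsilon\to0$ and $K\to\infty$ proves Eq.~(\ref{entropic}).

{\it Splittings.}~Start with a point of the quadrant $\lambda,\mu>0$, carrying weight one. A \emph{move} replaces one weighted point by two weighted points of the quadrant on a horizontal or vertical line through it, preserving the total weight and the center of mass. We call the result of finitely many moves a \emph{splitting} of the starting point. These are the finite bi-martingales of Aumann and Hart \cite{aumann}, which also occur in the theory of interactive communication \cite{ma}.

Consider a splitting of $(1,1)$ made by $d$ moves. Denote its points by $(\lambda_t,\mu_t)$ and its weights by $\sigma_t$. Here $t=(t_1,\dots,t_d)$ records the history of a point: $t_j=1$ or $2$ names the branch taken in move $j$, and $t_j=0$ if that move acted on another point. Choose arbitrary inputs $X_t$ and define
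\[
Z_t=Z_{X_t}(\lambda_t,\mu_t),\qquad S=\sum_t\sigma_tZ_t .
\]
We apply Eq.~(\ref{entropic}) with
\[
P(T=t)=\frac{\sigma_tZ_t}{S},\qquad
r_t(a)=\frac{p_{a|X_t}\lambda_t^{u_{a|X_t}}\mu_t^{v_{a|X_t}}}{Z_t},
\]
taking $Y_j=0$ if move $j$ is horizontal and $Y_j=1$ if it is vertical. The definition of $r_t$ gives
\begin{equation}
C=\mathbb E[B_0\ln\lambda_T]+\mathbb E[B_1\ln\mu_T]-\mathbb E\ln Z_T .
\label{cost}
\end{equation}

Let $\lambda^{(j)}$ be the first coordinate after $j$ moves, a function of $t_{\le j}$. Suppose move $j$ is horizontal. Since it preserves the center of mass,
\[
\sigma(t_j|t_{<j})\big(\lambda^{(j)}/\lambda^{(j-1)}\big)^b
\]
is a probability distribution in $t_j$ for both $b=0$ and $b=1$. Its relative entropy from the true posterior of $T_j$ is non-negative, which means that
\[
I_j\ge\mathbb E\ln\frac{\sigma(T_j|T_{<j})}{P(T_j|T_{<j})}
+\mathbb E\Big[B_0\ln\frac{\lambda^{(j)}}{\lambda^{(j-1)}}\Big].
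\]
For a vertical move the same holds with $\mu$ and $B_1$. The sum over $j$ telescopes. Using $\sigma_t/P(T=t)=S/Z_t$ and Eq.~(\ref{cost}), we get $\sum_jI_j\ge C+\ln S$. Thus IC implies $S\le1$.

Next take a splitting of $(1,\mu)$, and define $S$ in the same way. Multiply its weights by a small $\eta>0$, and add the point $(1,\mu')$ with weight $1-\eta$, where $\mu'=1-\eta(\mu-1)/(1-\eta)$. This is a splitting of $(1,1)$. Since $Z_0(1,\mu')=1+\bar v(\mu'-1)+O(\eta^2)$, we find
\[
\eta S+1-\eta-\eta\bar v(\mu-1)+O(\eta^2)\le1 .
\]
We divide by $\eta$ and let $\eta\to0$; a related limit of rarely sent signals is used in Ref.~\cite{pb}. The point $(\lambda,1)$ is treated in the same way. We conclude that every box which respects IC satisfies
\begin{equation}
\sum_t\sigma_tZ_{X_t}(\lambda_t,\mu_t)\le1+\bar u(\lambda-1)+\bar v(\mu-1)
\label{necessary}
\end{equation}
for every splitting of a point $(\lambda,\mu)$ with $\lambda=1$ or $\mu=1$, and for every choice of the inputs $X_t$.

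{\it Linear inequalities.}~Put $\phi(\kappa)=\kappa(1-\ln\kappa)$. For $\kappa>0$ the tangent line of the exponential gives $e^x\ge\phi(\kappa)+\kappa x$. Hence, for any $\kappa_0,\kappa_1>0$,
\begin{align}
Z_X(\lambda,\mu)\ge\sum_a\big[&\phi(\kappa_a)\,p_{a|X}+\kappa_a\,p_{a1|X0}\ln\lambda\nonumber\\
&+\kappa_a\,p_{a1|X1}\ln\mu\big].
\label{tangent}
\end{align}
Inserting this into Eq.~(\ref{necessary}), with separate constants for each point, gives an inequality that is linear in the probabilities $p_{ab|XY}$.

\section{The upper bound of Hardy's non-locality}

We now apply these inequalities to a box which satisfies Eq.~(\ref{hardy}) and respects IC. Exchanging Alice and Bob preserves Eq.~(\ref{hardy}). So each linear inequality also holds with the subscripts $A$ and $B$ exchanged, and we may average the two versions. This replaces the marginals by
\[
\alpha=\frac{\alpha_A+\alpha_B}{2},\qquad \beta=\frac{\beta_A+\beta_B}{2}.
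\]
By Eq.~(\ref{entries}), the right side of Eq.~(\ref{tangent}) becomes, for $X=0$ and $X=1$ respectively,
\begin{align}
\ell_0={}&\phi(\kappa_0)+[\phi(\kappa_1)-\phi(\kappa_0)+\kappa_0\ln\lambda]\,\alpha\nonumber\\
&+(\kappa_1\ln\mu)\,\beta+[(\kappa_1-\kappa_0)\ln\lambda]\,q_1,
\label{l0}\\
\ell_1={}&\phi(\kappa_0)+(\kappa_0\ln\lambda)\,\alpha+[(\kappa_1-\kappa_0)\ln\mu]\,q_2\nonumber\\
&+[\phi(\kappa_1)-\phi(\kappa_0)+(\kappa_1-\kappa_0)\ln\lambda+\kappa_0\ln\mu]\,\beta .
\label{l1}
\end{align}
The points and constants that we use are listed in Table~\ref{table}.

\begin{table*}
\caption{The linear forms of Eqs.~(\ref{l0}) and (\ref{l1}), with coefficients rounded to six decimals. The first four rows are used for Hardy's argument and the last three for Cabello's.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccccrrrrr}
weight & $X$ & $(\lambda,\mu)$ & $\kappa_0$ & $\kappa_1$ & constant & $\alpha$ & $\beta$ & $q_1$ & $q_2$\\
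\hline
$14$ & $0$ & $(3/7,\,2)$ & $0.536$ & $1.57$ & $0.870261$ & $-0.462601$ & $1.088241$ & $-0.876106$ & $0$\\
$4$ & $0$ & $(2,\,2/5)$ & $1.67$ & $0.55$ & $0.813585$ & $1.222782$ & $-0.503960$ & $-0.776325$ & $0$\\
$3$ & $0$ & $(1/7,\,18/5)$ & $0.24$ & $2.29$ & $0.582508$ & $-0.656910$ & $2.933339$ & $-3.989116$ & $0$\\
$1$ & $1$ & $(53/7,\,18/5)$ & $1.76$ & $18.4$ & $0.765048$ & $3.562912$ & $-0.012144$ & $0$ & $21.314739$\\
\hline
$9$ & $0$ & $(2,\,1/3)$ & $1.65$ & $0.5$ & $0.823721$ & $1.166546$ & $-0.549306$ & $-0.797119$ & $0$\\
$2$ & $0$ & $(1/4,\,3)$ & $0.367$ & $1.97$ & $0.734878$ & $-0.609375$ & $2.164266$ & $-2.222230$ & $0$\\
$1$ & $1$ & $(11/2,\,3)$ & $1.6$ & $12.25$ & $0.847994$ & $2.727597$ & $0.622660$ & $0$ & $11.700221$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

{\it Hardy's argument.}~Start from $(1,2)$ and make the three moves
\begin{align*}
(1,2)&=\tfrac7{11}\big(\tfrac37,2\big)+\tfrac4{11}(2,2),\\
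(2,2)&=\tfrac12\big(2,\tfrac25\big)+\tfrac12\big(2,\tfrac{18}5\big),\\
\big(2,\tfrac{18}5\big)&=\tfrac34\big(\tfrac17,\tfrac{18}5\big)+\tfrac14\big(\tfrac{53}7,\tfrac{18}5\big).
\end{align*}
Equation~(\ref{necessary}), multiplied by $22$, gives
\begin{align}
&14Z_0\big(\tfrac37,2\big)+4Z_0\big(2,\tfrac25\big)+3Z_0\big(\tfrac17,\tfrac{18}5\big)\nonumber\\
&\qquad+Z_1\big(\tfrac{53}7,\tfrac{18}5\big)\le22(1+\bar v).
\end{align}
So the weighted sum of the first four rows of Table~\ref{table} is at most $22(1+\beta)$. We collect terms and round every coefficient in the direction that weakens the inequality, which is allowed because all variables are non-negative. The result is
\begin{equation}
21.3147\,q_2-27.3382\,q_1+0.006\,\alpha+0.007\,\beta\le4.0495 .
\label{ineqH}
\end{equation}
For Hardy's argument $q_1=0$, and therefore
\begin{equation}
q_2\le\frac{4.0495}{21.3147}<0.19 .
\label{boundH}
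\end{equation}

{\it Cabello's argument.}~Start from $(2,1)$ and make the two moves
\begin{align*}
(2,1)&=\tfrac34\big(2,\tfrac13\big)+\tfrac14(2,3),\\
(2,3)&=\tfrac23\big(\tfrac14,3\big)+\tfrac13\big(\tfrac{11}2,3\big).
\end{align*}
Equation~(\ref{necessary}), multiplied by $12$, gives
\begin{equation}
9Z_0\big(2,\tfrac13\big)+2Z_0\big(\tfrac14,3\big)+Z_1\big(\tfrac{11}2,3\big)\le12(1+\bar u).
\end{equation}
The weighted sum of the last three rows is thus at most $12(1+\alpha)$, and we obtain
\begin{equation}
11.7002\,q_2-11.6186\,q_1+0.007\,\alpha+0.007\,\beta\le2.2688 .
\label{ineqC}
\end{equation}
The left side is at least $11.7002\,(q_2-q_1)$, so that
\begin{equation}
w\le\frac{2.2688}{11.7002}<0.194 .
\label{boundC}
\end{equation}

This proves the upper bounds in Eq.~(\ref{main}). By Eq.~(\ref{bell}), IC restricts the Bell operator to $\mathcal B<2.76$ for Hardy's argument and to $\mathcal B<2.776$ for Cabello's. Both values are below $2\sqrt2\approx2.828$.

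\section{The lower bound of Hardy's non-locality}

To bound $q_{\rm IC}$ from below we must control all protocols at once. We first find a sufficient condition for IC, and then give a Hardy box which satisfies it.

{\it A sufficient condition.}~Suppose there is a probability distribution $\pi$ on $\{0,1\}^2$ such that
\begin{equation}
Z_X(\lambda,\mu)\le\pi_{00}+\pi_{10}\lambda+\pi_{01}\mu+\pi_{11}\lambda\mu
\label{sufficient}
\end{equation}
for both $X$ and all $\lambda,\mu>0$. We show that no protocol with Alice as the sender violates IC.

The strategy of extending a one-box inequality to arbitrary wirings follows Beigi and Gohari \cite{beigi} and Pompili and Weilenmann \cite{pw}, who used hypercontractivity and contraction coefficients. Here we are free to choose a fictitious joint distribution $\pi$ of Bob's two outcomes. The same freedom is used in Sato's bound for broadcast channels \cite{sato} and in forward-reverse Brascamp--Lieb inequalities \cite{liu}.

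Let $\xi$ be a random corner of the square $[0,1]^2$ with distribution $\pi$. Equation~(\ref{sufficient}) says that
\begin{equation}
\sum_ap_{a|X}\,e^{h(\omega_{a|X})}\le\mathbb E\,e^{h(\xi)}
\label{one}
\end{equation}
for every affine function $h$ on the square. Now let $h(\omega_1,\dots,\omega_n)$ be affine in each of its $n$ arguments. Let Alice measure $n$ boxes by a deterministic adaptive strategy, leaving Bob's $i$th half at the point $\omega_i$. Then
\begin{equation}
\mathbb E\,e^{h(\omega_1,\dots,\omega_n)}\le\mathbb E\,e^{h(\xi_1,\dots,\xi_n)},
\label{many}
\end{equation}
where the $\xi_i$ are independent copies of $\xi$. This follows by induction on $n$. Suppose Alice begins with box $i$ and input $X$. For each outcome $a$, apply the induction hypothesis to the other boxes, with $\omega_i=\omega_{a|X}$ held fixed. Then, for each value of the other corners, apply Eq.~(\ref{one}) to the $i$th argument.

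Consider any protocol with $n$ boxes. We fix the value of the shared randomness, in which we include all randomness used to choose measurements and guesses. We may assume that both parties measure all their boxes. The data $z=(z_1,\dots,z_L)$ may have any distribution $P$ on a finite set. The received message $M$ may be any random function of $z$ and Alice's outcomes $\mathbf a$. Write $\boldsymbol\omega=(\omega_1,\dots,\omega_n)$, which is determined by $(z,\mathbf a)$.

Let $W_{k,M}(\mathbf b|\boldsymbol\omega)$ be the probability of Bob's outcomes $\mathbf b$ when he is asked for $z_k$. The values $k,M,\mathbf b$ determine all his inputs. Thus $W_{k,M}$ is a product with one factor $u_i$, $1-u_i$, $v_i$ or $1-v_i$ for each box, where $\omega_i=(u_i,v_i)$. In particular it is affine in each $\omega_i$. At a tuple of corners $\boldsymbol\xi$ it is concentrated on a single string $\mathbf b_{k,M}(\boldsymbol\xi)$.

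Take strictly positive conditional distributions $Q_k$ and define
\[
h_{z,M}(\boldsymbol\omega)=\sum_{k,\mathbf b}W_{k,M}(\mathbf b|\boldsymbol\omega)
\ln\frac{Q_k(z_k|z_{<k},M,\mathbf b)}{P(z_k|z_{<k})}
\]
for $z$ in the support of $P$. At the corners we have
\[
P(z)\,e^{h_{z,M}(\boldsymbol\xi)}=\prod_kQ_k\big(z_k|z_{<k},M,\mathbf b_{k,M}(\boldsymbol\xi)\big).
\]
Summing over $z_L,\dots,z_1$ in turn gives at most $1$. We apply Eq.~(\ref{many}) to Alice's strategy for each $z$ and find, for every fixed value $M$,
\[
\sum_{z,\mathbf a}P(z,\mathbf a)\,e^{h_{z,M}(\boldsymbol\omega)}\le1 .
\]
By Jensen's inequality,
\[
\sum_{z,\mathbf a}P(z,\mathbf a|M)
\Big[h_{z,M}(\boldsymbol\omega)-\ln\frac{P(z,\mathbf a|M)}{P(z,\mathbf a)}\Big]\le0 .
\]
We average over $M$ and let each $Q_k$ tend to the true posterior of $z_k$. With $\mathbf b^{k}$ denoting Bob's outcomes when he is asked for $z_k$, this yields
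\begin{equation}
\sum_kI(z_k:M,\mathbf b^{k}\,|\,z_{<k})\le I(z,\mathbf a:M).
\label{general}
\end{equation}

This is the inequality of generalized IC \cite{jain,gm,pb}. Its right side is at most the capacity of the channel, and so at most $m$ bits for an $m$-bit message. For independent data, the $k$th term on the left is at least $I(z_k:g_k)$. The shared randomness is independent of the data, so conditioning on it cannot decrease $I(z_k:g_k)$. Averaging over it therefore proves Eq.~(\ref{IC}).

{\it A Hardy box.}~Consider the box given by
\begin{equation}
43\,p_{ab|XY}=\ 
\begin{array}{c|cccc}
XY\backslash ab&00&01&10&11\\ \hline
00&7&18&18&0\\
01&25&0&6&12\\
10&25&6&0&12\\
11&27&4&4&8
\end{array}
\label{box}
\end{equation}
It is no-signaling and satisfies Eq.~(\ref{hardy}) with $q_1=0$ and $q_2=8/43$. It is also symmetric under exchange of the parties, so it is enough to treat Alice as the sender. Choose
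\[
(\pi_{00},\pi_{10},\pi_{01},\pi_{11})=\tfrac1{387}(157,122,68,40).
\]
Put $\mu=s^3$ and $\Pi=157+122\lambda+68s^3+40\lambda s^3$. Equation~(\ref{sufficient}) then consists of the two inequalities
\begin{align}
\Pi&\ge162\,s^2+225\,\lambda^{18/25},
\label{c0}\\
\Pi&\ge108\,\lambda s^2+279\,(\lambda s^2)^{6/31},
\label{c1}
\end{align}
which we must prove for all $\lambda,s>0$.

For Eq.~(\ref{c0}), write $\Pi-162s^2=\lambda F_0+G_0$, where
\[
F_0=122+40s^3,\qquad G_0=157-162s^2+68s^3 .
\]
The minimum of $G_0$ is at $s=27/17$ and exceeds $20$. The weighted arithmetic-geometric mean inequality gives
\[
\lambda F_0+G_0\ge225\Big(\frac{\lambda F_0}{162}\Big)^{18/25}\Big(\frac{G_0}{63}\Big)^{7/25}.
\]
It therefore suffices to show that
\[
f_0(s)=18\ln\frac{F_0}{162}+7\ln\frac{G_0}{63}
\]
is non-negative. We have $f_0(1)=0$ and $f_0'=12s(s-1)R_0/(F_0G_0)$, where
\begin{align*}
R_0&=17000s^3-19720s^2-19720s+23058\\
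&=17000(s-1.12)^2(s+1.08)+81.6s+27.216 .
\end{align*}
Since $R_0>0$, the function $f_0$ has its minimum at $s=1$. This proves Eq.~(\ref{c0}).

For Eq.~(\ref{c1}), write $\Pi-108\lambda s^2=\lambda F_1+G_1$, where
\[
F_1=122-108s^2+40s^3,\qquad G_1=157+68s^3 .
\]
The function $F_1$ decreases on $(0,1.8)$ to its minimum $5.36$. As before,
\[
\lambda F_1+G_1\ge279\Big(\frac{\lambda F_1}{54}\Big)^{6/31}\Big(\frac{G_1}{225}\Big)^{25/31},
\]
so it suffices to show that
\[
f_1(s)=6\ln\frac{F_1}{54s^2}+25\ln\frac{G_1}{225}
\]
is non-negative. We have $f_1(1)=0$ and $f_1'=12R_1/(sF_1G_1)$, where
\[
R_1=18360s^6-45900s^5+46694s^3-19154 .
\]
By Descartes' rule of signs, $R_1$ has at most three positive roots, counted with multiplicity. Direct evaluation gives
\begin{gather*}
R_1(0)<0,\qquad R_1(1)=0,\qquad R_1(1.2)>2000,\\
R_1(1.655)<-100,\qquad R_1(1.66)>30 .
\end{gather*}
So there are exactly three: $s=1$, one in $(1.2,1.655)$, and a root $s_*\in(1.655,1.66)$. The minimum of $f_1$ is therefore attained at $1$ or at $s_*$. By monotonicity,
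\begin{align*}
\frac{F_1(s_*)}{54s_*^2}&\ge\frac{F_1(1.66)}{54\times1.66^2}>0.0495,\\
\frac{G_1(s_*)}{225}&\ge\frac{G_1(1.655)}{225}>2.067 .
\end{align*}
Hence $f_1(s_*)>6\ln0.0495+25\ln2.067>0.1$. This proves Eq.~(\ref{c1}).

The box (\ref{box}) thus respects both the original and the generalized IC. It has $w=q_2=8/43$, which completes the proof of Eq.~(\ref{main}).

\section{Conclusion}

We have shown that the largest success probability allowed by information causality lies between $0.186$ and $0.190$ for Hardy's argument, and between $0.186$ and $0.194$ for Cabello's argument. The value $(\sqrt2-1)/2$ of Refs.~\cite{ahanj,xiang} is therefore not attainable. For Hardy's argument the largest allowed value of the Bell operator lies between $2.744$ and $2.76$, strictly below Tsirelson's bound. The upper bounds need only the original principle, with independent uniform data and a noiseless message. The lower bound holds for any number of boxes, arbitrary wirings, noisy channels and correlated data. It also shows that no such protocol can reproduce the bound $0.177$ given by local orthogonality, still less the quantum value.

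We have not determined the exact values of $q_{\rm IC}$ and $w_{\rm IC}$. Longer splittings in Eq.~(\ref{necessary}) and other boxes satisfying Eq.~(\ref{sufficient}) may narrow the intervals further. Whether either condition characterizes information causality for two inputs and two outcomes remains open.

\end{document}
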